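\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\divhull}[1]{\langle #1\rangle_{\mathbb{Q}}}
\newcommand{\ek}[1]{k((#1))}
\newcommand{\ck}{\omega_1^{CK}}
\newcommand{\Ov}{\mathcal{O}_v}

\begin{document}

\title{Ressayre's construction along a Harrison ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ressayre's construction of an exponential integer part takes as input a real closed exponential field $R$, a residue field section $k$, and a well ordering $\prec$ of $R$. D'Aquino, Knight, Kuhlmann, and Lange showed that it may fail to be completed in $L_{\ck}$, even when the complete diagram of $R$ is low and $k$ and $\prec$ are $\Delta^0_3$. We give a short proof that uses neither saturation nor infinitary logic. A single recurrence attaches elements of $R$ to the points of a Harrison ordering, and one induction finds the stage at which each element is reached. The first non-trivial dyadic triple contains exactly the elements attached to the well-ordered part, so it is not hyperarithmetical.
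\end{abstract}

\section{Introduction}

\begin{defn}[Real closed exponential field]
A \emph{real closed exponential field} consists of a real closed field $R$ and an order preserving isomorphism $x\mapsto 2^x$ of $(R,+)$ onto $(R^{>0},\cdot)$, with inverse $\log$, such that $2^1=2$ and the following growth axioms hold: for each $n\geq1$, we have $2^x>x^n$ whenever $x>n^2$ (whenever $x>10$, if $n=3$).\footnote{The arXiv version of \cite{DKKL} uses the bound $n^2$ for all $n$. For $n=3$ this is too small, as $x=19/2$ shows. We need only that the axioms are computable, hold in $\mathbb{R}$, and give $2^x>x^n$ for positive infinite $x$.}
\end{defn}

\begin{defn}[Integer part]
A discretely ordered subring $Z$ of an ordered field $R$ is an \emph{integer part} if the intervals $[z,z+1)$, for $z\in Z$, cover $R$. When $R$ is exponential, $Z$ is an \emph{exponential integer part} if, in addition, $Z^{>0}$ is closed under $2^x$.
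\end{defn}

By a theorem of Shepherdson \cite{S}, the integer parts of real closed fields are the models of Open Induction. The two basic existence results come from \cite{MR} and \cite{R}.

\begin{thma}[Mourgues and Ressayre]
Integer parts exist in all real closed fields.
\end{thma}

\begin{thmb}[Ressayre]
Exponential integer parts exist in all real closed exponential fields.
\end{thmb}

Both proofs embed the field, by transfinite recursion, in a field of generalized series. D'Aquino, Knight, Kuhlmann, and Lange wrote out Ressayre's recursion in full. Their main result \cite[Theorem 6.1]{DKKL} concerns its complexity.

\begin{thmc}[D'Aquino, Knight, Kuhlmann, and Lange]
For some real closed exponential field with low complete diagram, some $\Delta^0_3$ residue field section, and some $\Delta^0_3$ well ordering of type $\omega+\omega$, Ressayre's construction cannot be completed in $L_{\ck}$. This is already true of the construction of the first non-trivial maximal dyadic triple.
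\end{thmc}

Their proof, the only earlier one that we know, starts from a low recursively saturated field, supplied by a theorem of Macintyre and Marker on Scott sets. For each computable ordinal $\alpha$, the Barwise--Schlipf theorem gives special elements that delay the construction until stage $\alpha$. A nested induction on two ordinals checks that these elements behave as intended. Barwise compactness, applied to $\omega$-models of Kripke--Platek set theory, then yields one well ordering that serves for every $\alpha$.

We keep two ideas from that proof. The special elements are infinite sums of exponentials of tails of earlier sums, starting from the iterated logarithms of one element; and they are placed at the front of the well ordering. We make three changes.
\begin{enumerate}
\item The $n$-th term of each sum is an $n$-fold exponential. One recurrence then covers successor and limit indices alike, and it makes sense over any computable linear ordering with a least element.
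\item The recurrence is finitely satisfiable for a trivial reason. So, we build a low field around it, and need no saturation.
\item We argue by induction on the stage of the construction, not on the index of the element. The indices therefore need not be well ordered, and we take them from a Harrison ordering, a familiar substitute for Barwise compactness (see \cite{AK}).
\end{enumerate}
We also obtain a little more. The conclusion in \cite{DKKL} is that either some object produced is not hyperarithmetical or the number of stages is not a computable ordinal. In our example both things happen, for every residue field section, and the well ordering is $\Delta^0_2$.

In \S\ref{S:alg}, we fix algebraic notation. In \S\ref{S:triples}, we describe the construction that Theorem C is about. In \S\ref{S:comp}, we state the classical facts from computability that we use. The proof is in \S\ref{S:main}.

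\section{Algebraic preliminaries}\label{S:alg}

Let $R$ be a real closed exponential field. We write $r\ll s$ if $m|r|<|s|$ for all $m\in\mathbb{N}$. The natural valuation $v$ is written multiplicatively, so that $v(r)<v(s)$ means $r\ll s$. The ring of finite elements is $\Ov$. For $X\subseteq R$, we let $RC(X)$ be the least real closed subfield containing $X$. For $X\subseteq R^{>0}$, we let $\divhull{X}$ be the group of finite products of rational powers of elements of $X$.

\begin{defn}[Residue field section]
A subfield $k\subseteq\Ov$ is a \emph{residue field section} if each finite element differs from some element of $k$ by an infinitesimal.
\end{defn}

\begin{defn}[Generalized series]
For an ordered Abelian group $H$, the ordered field $\ek{H}$ consists of the formal sums $\sum_{i<\alpha}d_ig_i$, where $\alpha$ is an ordinal, $d_i\in k^\times$, and the $g_i\in H$ are strictly decreasing. The sums with all $g_i>1$ form $\ek{H^{>1}}$. A subfield is \emph{truncation closed} if it contains every initial segment $\sum_{i<\beta}d_ig_i$ of each of its elements.
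\end{defn}

We write $E(x)=2^x$, and $E^\ell$ for the $\ell$-th iterate of $E$. Since $E$ is increasing and $E(m)=2^m$ for integers $m$, we have $2^r\ll 2^s$ exactly when $s-r$ is positive and infinite. In particular,
\begin{equation}\label{E:val}
v(2^r)=v(2^s)\iff r-s\in\Ov .
\end{equation}
Given a positive infinite $y_0$, let $y_{n+1}=\log y_n$. All $y_n$ are positive and infinite, and the growth axioms give $y_{n+1}^m\ll y_n$ for all $m$. For $n\geq 1$, put
\[
I_n=\{r>0: y_n\ll r\ll y_{n-1}\}.
\]
No element of $I_n$ has the same value as any $y_i$. The preceding remarks also give
\begin{equation}\label{E:gaps}
y_n^2\in I_n,\qquad E(I_{n+1})\subseteq I_n,\qquad I_n+I_{n+1}\subseteq I_n .
\end{equation}

\section{Development triples}\label{S:triples}

Fix a residue field section $k$ and a well ordering $\prec$ of $R$. The constructions in this section come from \cite{MR} and \cite{R}, and the terminology is mostly that of \cite{DKKL}.

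\begin{defn}[Development triple]
A \emph{development triple} $(A,H,\phi)$ consists of a real closed field $A$ with $k\subseteq A\subseteq R$, a subgroup $H$ of $A^{>0}$ that $v$ maps bijectively onto $v(A^\times)$, and an ordered field embedding $\phi:A\to\ek{H}$ that fixes $k$ and $H$ pointwise and has truncation closed image. Triples are ordered by inclusion in each coordinate.
\end{defn}

\begin{defn}[Development]
Let $r\in R-A$. The \emph{development} of $r$ over $(A,H,\phi)$ is the longest series $\sum_{i<\alpha}d_ig_i\in\ek{H}$ such that for each $\beta<\alpha$, there is $r_\beta\in A$ with
\[
\phi(r_\beta)=\sum_{i<\beta}d_ig_i\qquad\text{and}\qquad r-r_\beta-d_\beta g_\beta\ll g_\beta .
\]
(Each term is determined by those before it.) We call $r$ \emph{immediate} if its development is not in $\phi(A)$. The triple is \emph{maximal} if no element is immediate, or, equivalently, if it has no proper extension with the same group.
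\end{defn}

The extension step of \cite{MR} has two cases. We quote it only in order to define the construction.

\begin{thm}[Mourgues and Ressayre]\label{T:MR}
Let $(A,H,\phi)$ be a development triple.
\begin{enumerate}
\item If $r$ is immediate, with development $t$, then the triple has a unique extension $(RC(A\cup\{r\}),H,\phi')$ with $\phi'(r)=t$.
\item If $g>0$ and $v(g)\notin v(H)$, then the triple has a unique extension of the form $(RC(A\cup\{g\}),\divhull{H\cup\{g\}},\phi')$.
\end{enumerate}
\end{thm}

To form the \emph{canonical maximal extension} of a triple, we adjoin the $\prec$-least immediate element as in (1), and repeat, taking unions at limits, until no immediate element is left.

\subsection{The first dyadic triple}

A triple $(A,H,\phi)$ is \emph{dyadic} if $H=2^P$, where $P=\{r\in A:\phi(r)\in\ek{H^{>1}}\}$. Ressayre builds a chain of maximal dyadic triples, starting from $(k,\{1\},\mathrm{id})$ and ending with one whose field is $R$. For the last triple, $P+\mathbb{Z}$ is an exponential integer part. Theorem C concerns the first step of this chain, which we now describe (compare \cite[\S 6.1]{DKKL}).

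Let $y_0$ be the $\prec$-least element of $R-k$. In general it must be adjusted to make it positive and infinite; in our example it will already be so. Let $y_{n+1}=\log y_n$. We define an increasing chain of triples $(B_j,H_j,\phi_j)$, writing
\[
P_j=\{r\in B_j:\phi_j(r)\in\ek{H_j^{>1}}\}.
\]
The groups are
\[
H_0=\divhull{\{y_n:n\in\omega\}},\qquad H_{j+1}=\divhull{H_j\cup 2^{P_j}},\qquad H_j=\bigcup_{i<j}H_i\ \text{ for limit } j.
\]
At stage $j$, we take the union of the earlier triples (or $(k,\{1\},\mathrm{id})$, if $j=0$) and enlarge its group to $H_j$ by Theorem \ref{T:MR}(2). There is nothing to enlarge when $j$ is a limit. The canonical maximal extension of the result is $(B_j,H_j,\phi_j)$. We stop at the first limit ordinal $\zeta$ for which $B_\zeta=\bigcup_{i<\zeta}B_i$, and we set
\[
(R_1,G_1,\delta_1)=(B_\zeta,H_\zeta,\phi_\zeta).
\]

The sets $P_j$ are $\mathbb{Q}$-vector spaces that increase with $j$, and $H_j^{>1}\subseteq P_j$. Since $\log y_n=y_{n+1}\in P_0$, we have $H_0\subseteq 2^{P_0}$. It follows inductively that
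\begin{equation}\label{E:H}
H_j=\bigcup_{i<j}2^{P_i}\qquad\text{for } j>0 .
\end{equation}
This also shows why the construction makes sense. The valuation is injective on $H_0$ because $y_{n+1}^m\ll y_n$. It is injective on $2^{P_i}$ by (\ref{E:val}), because $P_i\cap\Ov=\{0\}$. Hence, Theorem \ref{T:MR}(2) applies in turn to the elements of a basis of the new group over the old one. The ordinal $\zeta$ exists because $R$ is a set, and $(R_1,G_1,\delta_1)$ is dyadic by (\ref{E:H}).

\section{Low models and the Harrison ordering}\label{S:comp}

Countable structures have universe $\omega$, and $D^c(\mathcal{A})$ denotes the complete diagram of $\mathcal{A}$. A set $X$ is \emph{low} if $X'\equiv_T\emptyset'$. The ordinals in $L_{\ck}$ are the computable ones, and the subsets of $\omega$ in $L_{\ck}$ are the hyperarithmetical ones. We use two classical results. The first is the Low Basis Theorem \cite{JS}, applied to the Henkin construction.

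\begin{thm}[Jockusch and Soare]\label{T:low}
A computable set of first order sentences with an infinite model has a model $\mathcal{A}$ such that $D^c(\mathcal{A})$ is low.
\end{thm}

\begin{thm}[Harrison \cite{H}]\label{T:H}
There is a computable linear ordering $<_L$ of $\omega$ whose largest well-ordered initial segment $W$ has type $\ck$.
\end{thm}

Fix such an ordering, with least element $0$. The set $W$ is not hyperarithmetical, since every hyperarithmetical well ordering has type less than $\ck$ \cite{Sp}.

For $a\in W$, let $\tau(a)=\omega\cdot\alpha$, where $\alpha$ is the order type of $\{b:b<_La\}$. Thus, $\tau$ lists $0$ and the computable limit ordinals in increasing order. For $a\notin W$, let $\tau(a)=\infty$, where $\infty$ exceeds all ordinals and $\infty+n=\infty$. For $a\neq0$, let $a[n]$ be the $<_L$-greatest $b\in\{0,\ldots,n\}$ such that $b<_La$. This is a computable function of $a$ and $n$.

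\begin{lem}\label{L:tau}
Let $a\neq 0$.
\begin{enumerate}
\item If $a\in W$, then $\tau(a[n])+n<\tau(a)$ for all $n$.
\item If $j<\tau(a)$ is an ordinal, then $\tau(a[n])+n>j$ for all sufficiently large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), note that $\tau(a[n])+\omega\leq\tau(a)$. For (2), write $j=\omega\cdot\beta+m$, with $m$ finite. There is $b<_La$ with $\tau(b)\geq\omega\cdot\beta$. This is clear if $a\in W$, and if $a\notin W$, then some $b<_La$ is also outside $W$. For $n>\max(b,m)$, we have $a[n]\geq_Lb$, so $\tau(a[n])+n\geq\omega\cdot\beta+n>j$.
\end{proof}

\section{Complexity of the construction}\label{S:main}

We prove Theorem C in the following form.

\begin{thm}\label{T:main}
There are a real closed exponential field $R$, with $D^c(R)$ low, and a $\Delta^0_2$ well ordering $\prec$ of $R$ of type $\omega+\omega$, with the following properties.
\begin{enumerate}
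\item $R$ has a $\Delta^0_3$ residue field section.
\item For every residue field section $k$, Ressayre's construction on $R$, $k$, and $\prec$ has $\zeta\geq\ck$, and neither $R_1$ nor $G_1$ is hyperarithmetical.
\end{enumerate}
In particular, neither the triple $(R_1,G_1,\delta_1)$ nor the chain leading to it is in $L_{\ck}$.
\end{thm}

\subsection{The field and its special elements}

\begin{lem}\label{L:field}
There is a real closed exponential field $R$ with a positive infinite element $y_0$, its iterated logarithms $y_n$, and elements $c_{a,n}\in I_n$, for $a\in\omega$ and $n\geq1$, such that $c_{0,n}=y_n^2$ and, for $a\neq0$,
\begin{equation}\label{E:rec}
c_{a,n}=x_{a,n}+c_{a,n+1},\qquad\text{where}\quad x_{a,n}=E^n(c_{a[n],2n}).
\end{equation}
Moreover, the complete diagram $X$ of $R$, with constants for the $y_n$ and $c_{a,n}$, is low.
\end{lem}

\begin{proof}
The requirements form a computable set of first order sentences, each relation $\ll$ being expressed by infinitely many inequalities. By Theorem \ref{T:low} and ordinary compactness, it is enough to satisfy, for each $N$, all requirements other than the equations (\ref{E:rec}) with $n>N$.

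Take a positive infinite $y_0$ in an elementary extension of $(\mathbb{R},2^x)$. Put $c_{a,n}=y_n^2$ if $a=0$ or $n>N$. Use (\ref{E:rec}) to define the remaining $c_{a,n}$, for $n=N,N-1,\ldots,1$ in turn. This is possible because $n+1$ and $2n$ both exceed $n$. By (\ref{E:gaps}), at each step $x_{a,n}\in I_n$, and hence $c_{a,n}\in I_n$.
\end{proof}

Fix this $R$. By (\ref{E:gaps}), we have $x_{a,n}\in I_n$, so
\begin{equation}\label{E:lead}
c_{a,n}-x_{a,n}=c_{a,n+1}\ll x_{a,n}.
\end{equation}
We think of $c_{a,n}$ as the sum $x_{a,n}+x_{a,n+1}+\cdots$.

For the residue field section, we take a maximal Archimedean subfield, as Knight and Lange do in \cite{KL}.

\begin{lem}\label{L:k}
$R$ has a $\Delta^0_3$ residue field section.
\end{lem}

\begin{proof}
Run through the elements of $R$ in numerical order, accepting $r$ if it generates an Archimedean field together with the elements accepted earlier. Each test is $\Pi^0_2(X)$, so the set $k$ of accepted elements is computable in $X''\equiv_T\emptyset''$. It is a maximal Archimedean subfield, and so it is real closed. Suppose a finite $r$ is infinitely close to no element of $k$. Splitting polynomials into linear and irreducible quadratic factors, we see that $v(p(r))=v(1)$ for all non-zero $p\in k[x]$. Then $k(r)$ is Archimedean, contradicting maximality.
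\end{proof}

\subsection{The well ordering}

The ordering $\prec$ begins with
\[
y_0\prec c_{1,1}\prec c_{2,2}\prec c_{3,3}\prec\cdots,
\]
and all other elements of $R$ follow in numerical order. The displayed elements are distinct, since $c_{a,a}\in I_a$, and infinitely many elements remain. So, the order type is $\omega+\omega$. The displayed sequence is computable in $X$, so $\prec$ is computable in $X'\equiv_T\emptyset'$.

Let $k$ be any residue field section, and run the construction of \S\ref{S:triples} on $R$, $k$, and $\prec$. It starts from $y_0$, since $y_0\notin k$.

\subsection{When the special elements appear}

The next proposition says that $c_{a,n}$ appears exactly at stage $\tau(a)$, and that each application of $E$ costs one more stage.

\begin{prop}\label{P:main}
Let $j\leq\zeta$, $a\in\omega$, and $n\geq1$.
\begin{enumerate}
\item Let $u=E^\ell(c_{a,n})$, where $1\leq\ell<n$. If $\tau(a)+\ell\leq j$, then $u\in H_j$. Otherwise, $v(u)\notin v(H_j)$.
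\item If $\tau(a)\leq j$, then $c_{a,n}\in P_j$. Otherwise, $c_{a,n}\notin B_j+\Ov$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $j$, for all $a$, $n$, and $\ell$ at once. Note that an infinite element of $B_j+\Ov$ has its value in $v(H_j)$.

\medskip\noindent
\emph{Statement 1.} Write $u=2^w$, where $w=E^{\ell-1}(c_{a,n})\in I_{n-\ell+1}$, and let $t=\tau(a)+(\ell-1)$. For each $i<j$, the induction hypothesis gives
\[
w\in P_i\ \text{ if } t\leq i,\qquad w\notin B_i+\Ov\ \text{ if } t>i .
\]
(Use Statement 2 if $\ell=1$, and Statement 1 if $\ell>1$.) If $t<j$, then $u\in 2^{P_t}\subseteq H_j$, as required.

Now, let $t\geq j$, and suppose that $v(u)=v(h)$ for some $h\in H_j$. By (\ref{E:val}), $w-\log h$ is finite. If $j>0$, then by (\ref{E:H}), $\log h\in B_i$ for some $i<j$, contradicting $w\notin B_i+\Ov$. If $j=0$, then $\log h$ is a rational linear combination of the $y_i$. The infinite element $w$ then has the value of some $y_i$, contradicting $w\in I_{n-\ell+1}$.

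This proves Statement 1 at stage $j$. Applying it to $x_{a,m}=E^m(c_{a[m],2m})$, we get, for $a\neq0$, $m\geq1$, and $i\leq j$,
\begin{equation}\label{E:x}
x_{a,m}\in H_i\ \text{ if }\tau(a[m])+m\leq i,\qquad v(x_{a,m})\notin v(H_i)\ \text{ otherwise.}
\end{equation}

\medskip\noindent
\emph{Statement 2, for $\tau(a)>j$.} By Lemma \ref{L:tau}(2), there is a least $m\geq n$ with $\tau(a[m])+m>j$. By (\ref{E:rec}) and (\ref{E:x}),
\[
c_{a,n}-c_{a,m}=x_{a,n}+\cdots+x_{a,m-1}\in B_j .
\]
By (\ref{E:lead}) and (\ref{E:x}), $v(c_{a,m})=v(x_{a,m})\notin v(H_j)$. So, $c_{a,m}$ is outside $B_j+\Ov$, and hence so is $c_{a,n}$.

\medskip\noindent
\emph{Statement 2, for $\tau(a)\leq j$.} If $a=0$, then $c_{a,n}=y_n^2\in P_0$. If $\tau(a)<j$, we apply the induction hypothesis. So, we may suppose that $j=\tau(a)$ is a limit ordinal. Let $(A,H_j,\psi)$ be the union of the earlier triples. By the induction hypothesis, $c_{a,a}\notin A$.

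By Lemma \ref{L:tau}(1) and (\ref{E:x}), all $x_{a,m}$ are in $H_j$. They are infinite and decreasing, so we may form the series
\[
s=\sum_{m\geq a}x_{a,m}\in\ek{H_j^{>1}} .
\]
By Lemma \ref{L:tau}(2) and (\ref{E:x}), no $H_i$ with $i<j$ contains all the terms of $s$. Since $\psi(A)\subseteq\bigcup_{i<j}\ek{H_i}$, it follows that $s\notin\psi(A)$. By (\ref{E:lead}), the development of $c_{a,a}$ over $(A,H_j,\psi)$ begins with $s$, and it cannot continue, because $s\notin\psi(A)$. Thus, $c_{a,a}$ is immediate, with development $s$.

The first element $r$ adjoined at stage $j$ therefore satisfies $r\preceq c_{a,a}$. Since $r\in B_j-A$, it is not $y_0$, so it is $c_{b,b}$ for some $b$. If $b<_La$, then $\tau(b)<j$, and $c_{b,b}\in A$ by the induction hypothesis. If $b>_La$, then $\tau(b)>j$, and $c_{b,b}\notin B_j$ by the case already proved. Hence, $b=a$, and $\phi_j(c_{a,a})=s$. This puts $c_{a,a}$ in $P_j$. Finally, $c_{a,n}-c_{a,a}$ is, up to sign, a finite sum of elements $x_{a,m}\in P_j$, so $c_{a,n}\in P_j$.
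\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Only (2) remains. If $\zeta<\ck$, then $\zeta=\tau(a)$ for some $a\in W$. By Proposition \ref{P:main}, $c_{a,1}\in B_\zeta-\bigcup_{i<\zeta}B_i$, contrary to the definition of $\zeta$. So, $\zeta\geq\ck$. Applying Proposition \ref{P:main} with $j=\zeta$, we now get
\[
a\in W\iff c_{a,1}\in R_1\iff 2^{c_{a,2}}\in G_1 .
\]
Thus, $W$ is computable in $X\oplus R_1$, and also in $X\oplus G_1$. Since $X$ is low and $W$ is not hyperarithmetical, neither $R_1$ nor $G_1$ is hyperarithmetical.
\end{proof}

\end{document}
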